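\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\g}{\mathfrak g}
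\newcommand{\ZZ}{\mathbb Z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\co}[2]{\langle #1,#2\rangle}

\title[Outer derivations of Leavitt path algebras]
{Outer derivations of Leavitt path algebras:\\
edge coordinates, a single forest and growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of three theorems of Lopatkin on derivations of
Leavitt path algebras: the multiplier extension for row-finite graphs,
the integral normal form of the first Hochschild cohomology for finite
graphs, and the cohomological criterion for Gelfand--Kirillov dimension
at most two. The main simplification concerns the normal form. When
derivations are recorded by their values on edges, the inner relations
can be solved for explicitly named coordinates, and the resulting
system is unitriangular. One rooted spanning forest, chosen in the
graph itself, serves for all degrees. The basis, the normal-form map
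and an inner implementer all come from inverting this system. The
growth criterion, with the same period and onset bound, follows by
inspecting the basis. The only result used without proof is the normal
path basis of the algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The derivations of a Leavitt path algebra are easy to list: after an
adjustment at the vertices, their values on the edges may be prescribed
freely. The difficulty in computing the first Hochschild cohomology
lies in the inner relations among these values. One has to decide which
coordinates the relations eliminate, and over a general coefficient
ring this must be done without division.

This problem was solved by Lopatkin in \cite{L26}, which continues and
corrects \cite{L19}. We prove the three main theorems of \cite{L26},
in their original generality, by a shorter route.
Subsection~\ref{intro:earlier} says which steps are kept and which are
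no longer needed.

Let $k$ be a nonzero commutative ring with identity, let
$\Gamma=(V,E,s,r)$ be a row-finite graph, and write $A=L_k(\Gamma)$ and
$\HH^1_k(A)=\Der_k(A)/\ad(A)$. With $V_\reg$ the set of vertices that
emit an edge, define
\[
 \cQ=\prod_{v\in V}vAv,\qquad \cP=\prod_{v\in V_\reg}vAv,\qquad
 \partial:\cQ\to\cP,\quad
 (\partial a)_v=a_v-\sum_{s(e)=v}ea_{r(e)}e^*.
\]
Denote by $\cM$ the algebra of matrices $(M_{uv})_{u,v\in V}$ with
$M_{uv}\in uAv$ and finitely many nonzero entries in each row and each
column. Then $\cM=\cO\oplus\cQ$, where $\cO$ consists of the matrices
with zero diagonal, and $A$ is the ideal of matrices with finitely many
nonzero entries. To $p\in\cP$ we attach the values
\begin{equation}\label{eq:Dp}
 D_p(v)=0,\qquad D_p(e)=p_{s(e)}e,\qquad D_p(e^*)=-e^*p_{s(e)}.
\end{equation}

\begin{maintheorem}[Coordinates and multipliers]\label{main:coord}
The map $(H,p)\mapsto\ad_H+D_p$ is a bijection from $\cO\oplus\cP$ onto
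$\Der_k(A)$. The derivation $\ad_H+D_p$ lies in $\ad(A)$ if and only if
$H\in A$ and $p=\partial a$ for some $a\in\cQ$ of finite support.
The maps induced by $M\mapsto\ad_M|_A$ and $\ad_H+D_p\mapsto p$ form an
exact sequence of Lie algebras
\[
 0\longrightarrow\frac{\cM}{A+Z(\cM)}\longrightarrow\HH^1_k(A)
 \longrightarrow\frac{\cP}{\partial\cQ}\longrightarrow0.
\]
\end{maintheorem}

The bracket on the last term is induced by
\begin{equation}\label{eq:bracket}
 \{p,q\}_v=D_p(q_v)-D_q(p_v)+q_vp_v-p_vq_v.
\end{equation}
For a finite graph $\cM=A$, so $\HH^1_k(A)\simeq\cP/\partial\cQ$. The
substantial part of the theory is the computation of this cokernel.

\begin{maintheorem}[Normal form over $\ZZ$]\label{main:nf}
If $\Gamma$ is finite, then $\HH^1_k(A)$ has an explicit $k$-basis
represented by homogeneous path monomials. There are explicit linear
maps $\Pi$, from $\cP$ onto the span of these monomials, and
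$R:\cP\to\cQ$, such that
\[
 \ker\Pi=\im\partial,\qquad p=\Pi(p)+\partial R(p).
\]
In particular, $R(p)$ implements $D_p$ whenever $\Pi(p)=0$. Both maps
are evaluated in finitely many steps, and the whole construction is
obtained from the case $k=\ZZ$ by extension of scalars.
\end{maintheorem}

The basis is described in Theorem~\ref{fin:main}, and the idea is as
follows. For a word $z\in vAv$, the relation $\ad_z$ has one term for
each edge end at $v$. We choose one of these terms as its \emph{pivot}.
A word containing ghost edges uses an incoming edge. A closed path uses
the edge of a fixed spanning forest that leads from $v$ towards the
root. The roots are placed at branching vertices, so that a nontrivial
closed path at a root has an exit or an entrance there, and it uses
that edge. The few words left over give redundant relations.
Lemma~\ref{fin:triangular} checks that this choice is triangular, and
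the coordinates that are not pivots form the basis.

Let $\g_d$ be the component of degree $d$ of $\HH^1_k(A)$, for the
grading in which edges have degree $1$ and ghost edges degree $-1$.

\begin{maintheorem}[The growth criterion]\label{main:growth}
For a nonempty finite graph $\Gamma$ and a field $k$, the following are
equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\g_0$ has finite dimension;
\item $\g_d$ has finite dimension for all $d\in\ZZ$;
\item $\sup_d\dim_k\g_d<\infty$;
\item no directed path, even of length zero, leads from a simple cycle
to a different simple cycle;
\item $\GK A\le2$.
\end{enumerate}
If they fail, then $\dim_k\g_0=\aleph_0$. If they hold, then
$\dim_k\g_{d+\omega}=\dim_k\g_d$ for all $d\ge\max(1,\nu)$, where
$\omega$ is the least common multiple of the cycle lengths and $\nu$ is
the number of vertices that are reachable from a cycle but lie on none.
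\end{maintheorem}

We set $\omega=1$ if there are no cycles. The period and onset bound
are those of \cite[Proposition~11.4]{L26}. Here they come from a
bijection that winds a long path further round its initial cycle.

\subsection{Relation to earlier work}\label{intro:earlier}

All three theorems are due to Lopatkin \cite[Theorems~1--3]{L26}.
Our proof of Theorem~\ref{main:coord} condenses his and contains no new
idea. We also take from \cite{L26} the restriction to the vertices
reachable from cycles, the use of one incoming edge per vertex for
mixed words, the pairs of paths that witness infinite dimension, and
the bound on depth under condition~(iv). The simplifications are these.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In \cite[Lemmas~8.4 and~8.5, Proposition~8.6]{L26} the mixed
relations are removed by a contraction, and the remainder is rewritten
in a second basis. We use edge values throughout. One basis and one
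elimination then suffice.
\item In \cite[Proposition~8.7, Lemma~8.9]{L26} each degree requires
its own auxiliary graph, a spanning forest of that graph, and the
inversion of a unimodular minor. We need only one forest, inside
$\Gamma$, and the pivots are given by a closed rule.
\item Periodicity is derived in \cite{L26} from a rank theorem, a
counting formula and powers of the adjacency matrix
\cite[Theorems~10.1 and~10.2, Proposition~11.4]{L26}. None of these is
needed once the basis is known in closed form.
\item The equivalence of (iv) and (v) is deduced in \cite{L26} from the
growth formula of Alahmadi, Alsulami, Jain, and Zelmanov \cite{AAJZ},
to whom it is due. We obtain it by a direct count, from the same two
graph configurations that control $\g_0$.
\end{enumerate}
The bases of \cite[Theorem~8.1]{L26} depend on arbitrary forests in the
auxiliary graphs. Remark~\ref{fin:other} shows that our argument
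recovers all of them.

Several of the tools are classical. Coordinates indexed by an edge and
a parallel path are standard for path algebras and their quotients
\cite{Cibils,GuoLi,Strametz}, as is normalization along a maximal tree;
see, for example, \cite{LeMeur}. On closed paths, $\partial$ agrees up
to signs with a differential of Cibils \cite{Cibils} for algebras with
radical square zero, for which oriented cycles are likewise the
exceptional case. The fact that an exit or an entrance gives a
coordinate occurring in the relation of only one closed path is used in
the rank computation of \cite[Theorem~10.1]{L26}. Elimination along an
acyclic choice of pivots is the two-term case of algebraic Morse theory
\cite{Kozlov,Skoldberg}; we prove the little that we need. Over a
field, $\cP/\partial\cQ$ also arises from the bimodule resolution of
Chen, Li, and Wang \cite{CLW}.

Section~\ref{conv} fixes conventions. Sections~\ref{gen}, \ref{fin}
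and~\ref{gk} prove Theorems~\ref{main:coord}, \ref{main:nf}
and~\ref{main:growth}, respectively. Section~\ref{ex} works out two
examples.

\section{Leavitt path algebras and normal words}\label{conv}

The algebra $A$ has generators $v\in V$ and $e,e^*$ for $e\in E$. The
vertices are orthogonal idempotents, $e=s(e)er(e)$,
$e^*=r(e)e^*s(e)$, and
\begin{equation}\label{eq:ck}
 e^*f=\delta_{e,f}r(e),\qquad
 v=\sum_{s(e)=v}ee^*\quad(v\in V_\reg).
\end{equation}
Thus $A=\bigoplus_{u,v}uAv$. The $k$-linear anti-involution $*$ fixes
the vertices and exchanges $e$ with $e^*$. Derivations are $k$-linear,
and $\ad_h(x)=hx-xh$.

We read paths from left to right and count vertices as paths of length
zero. A \emph{closed path} is a path $c$ with $s(c)=r(c)$; it has a
base vertex and may have length zero. A \emph{cycle} is a simple
directed cycle, regarded as a subgraph. A vertex is \emph{cyclic} if it
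lies on a cycle.

Fix an edge $\vartheta(v)$ leaving each $v\in V_\reg$. A word
$\alpha\beta^*$, where $\alpha,\beta$ are paths with the same range, is
\emph{normal} unless $\alpha$ and $\beta$ end in the same edge and that
edge is some $\vartheta(v)$. We use the following published result:
\emph{the normal words, indexed by the pairs $(\alpha,\beta)$, form a
$k$-basis of $A$}. See \cite{AAJZ} for fields and
\cite[Theorem~3.7]{LN} for commutative rings. An element is brought to
normal form by finitely many applications of the defining relations.

\section{Normalized derivations and multipliers}\label{gen}

Call a derivation \emph{normalized} if it kills every vertex.

\begin{lemma}[Normalized derivations]\label{gen:normalized}
Formula \eqref{eq:Dp} defines a linear bijection $p\mapsto D_p$ from
$\cP$ onto the normalized derivations. Moreover,
$\ad_a|_A=D_{\partial a}$ for $a\in\cQ$, and $[D_p,D_q]=D_{\{p,q\}}$.
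\end{lemma}
\begin{proof}
Each value in \eqref{eq:Dp} lies in the same corner as its generator,
so only the relations \eqref{eq:ck} need checking. They are respected
because
\[
 -e^*p_{s(e)}f+e^*p_{s(f)}f=0,\qquad
 \sum_{s(e)=v}(p_vee^*-ee^*p_v)=0.
\]
Hence $D_p$ exists, and $p_v=\sum_{s(e)=v}D_p(e)e^*$.

Conversely, a normalized derivation $D$ preserves all corners. Put
$p_v=\sum_{s(f)=v}D(f)f^*$. If $s(e)=v$, then $D(e)=p_ve$ and
\[
 D(e^*)=\sum_{s(f)=v}D(e^*)ff^*=-\sum_{s(f)=v}e^*D(f)f^*=-e^*p_v.
\]
So $D=D_p$, and $D$ is determined by its values on edges. The last two
identities follow by evaluating both sides on an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:coord}]
Let $D$ be a derivation. Differentiating $uv=\delta_{u,v}v$ gives
$vD(v)v=0$ and $uD(v)v=-uD(u)v$. Define
\[
 H_{uv}=uD(v)v=-uD(u)v.
\]
The first expression shows that the columns of $H$ are finite and the
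second that its rows are finite, so $H\in\cO$. Also
$[H,v]=D(v)v+vD(v)=D(v)$. Therefore $D-\ad_H=D_p$ for a unique $p$.
The matrix $H$ is unique as well, since $H_{uv}=u[H,v]v$ for $u\ne v$.

By Lemma~\ref{gen:normalized}, for $M=H+a\in\cO\oplus\cQ$ we have
\begin{equation}\label{eq:adM}
 \ad_M|_A=\ad_H+D_{\partial a}.
\end{equation}
Taking $M\in A$ gives the innerness criterion.

Let $I=\{\ad_M|_A:M\in\cM\}$. It is a Lie ideal of $\Der_k(A)$, because
$[\ad_H,\ad_M]=\ad_{[H,M]}$ and $[D_p,\ad_M]=\ad_{D_p(M)}$, where $D_p$
acts entrywise on $M$. We obtain an exact sequence of Lie algebras
\[
 0\longrightarrow I/\ad(A)\longrightarrow\HH^1_k(A)
 \longrightarrow\Der_k(A)/I\longrightarrow0.
\]
By \eqref{eq:adM} and the uniqueness of $(H,p)$, the map $p\mapsto D_p$
identifies the last term with $\cP/\partial\cQ$. The kernel of
$\cM\to I/\ad(A)$ is the sum of $A$ and its centralizer in $\cM$. If
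$K$ centralizes $A$, then $KMv=MvK=MKv$ for all $M\in\cM$ and $v\in V$,
so $K\in Z(\cM)$. This identifies the first term.
\end{proof}

\section{Finite graphs: pivots and normal forms}\label{fin}

From now on $\Gamma$ is finite. By Theorem~\ref{main:coord},
$\HH^1_k(A)\simeq\cP/\partial\cQ$ as graded Lie algebras.

\subsection{Edge coordinates}\label{fin:coords}

For $b\in s(e)Ar(e)$, let $\co be\in\cP$ have component $be^*$ at
$s(e)$ and zero elsewhere. Its derivation sends $e$ to $b$ and kills
the other edges. Since $p=\sum_e\co{p_{s(e)}e}{e}$, the elements
$\co be$ with $b$ a normal word form a basis of $\cP$. We call them
\emph{coordinates}.

Let $V_\circ$ be the set of vertices reachable from a cycle, including
the cyclic vertices. Let $\Gamma_\circ$ be the subgraph formed by
$V_\circ$ and all edges starting there; it is what survives repeated
deletion of sources. Every vertex of $\Gamma_\circ$ receives an edge of
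$\Gamma_\circ$. Write $\cP_\circ,\cQ_\circ$ for the parts of $\cP,\cQ$
indexed by vertices in $V_\circ$, and $p_\circ,a_\circ$ for the
projections to them. No edge leaves $V_\circ$, so
$(\partial a)_\circ=\partial_\circ(a_\circ)$ for a map
$\partial_\circ:\cQ_\circ\to\cP_\circ$. For $z\in vAv$ with
$v\in V_\circ$, evaluating $\ad_z$ on edges gives
\begin{equation}\label{eq:relation}
 \partial_\circ z=\sum_{s(e)=v}\co{ze}{e}-\sum_{r(f)=v}\co{fz}{f},
\end{equation}
where both sums run over edges of $\Gamma_\circ$.

For $d\ge0$, the degree-$d$ parts of $\cQ_\circ$ and $\cP_\circ$ have
the respective bases
\begin{align*}
 X_d&=\{\alpha\beta^*\text{ normal}:
       s(\alpha)=s(\beta)\in V_\circ,\ |\alpha|=|\beta|+d\},\\
 Y_d&=\{\co{\alpha\beta^*}{e}:\alpha\beta^*\text{ normal},\
       s(\alpha)=s(e)\in V_\circ,\ s(\beta)=r(e),\
       |\alpha|=|\beta|+d+1\}.
\end{align*}
In both cases we call $|\beta|$ the \emph{depth}. The words of depth
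zero in $X_d$ are the closed paths of length $d$; the others are called
\emph{mixed}.

For $z=\alpha\beta^*\in X_d$, every nonzero term of
\eqref{eq:relation} is already in $Y_d$. Indeed, $fz$ is normal and has
the same depth as $z$, because $|\alpha|\ge|\beta|$. If $z$ is a closed
path, then each $ze$ is a path. If $\beta=g\beta'$ with $g$ an edge,
then $ze=\delta_{e,g}\alpha\beta'^*$, and $\alpha\beta'^*$ is normal of
smaller depth.

\subsection{Pivots and statement of the theorem}\label{fin:statement}

Everything in this subsection takes place in $\Gamma_\circ$. Choose an
edge $\lambda(v)$ entering each vertex $v$. In each connected component
of the underlying undirected graph choose a spanning tree and a root.
\emph{If some vertex of the component emits at least two edges or
receives at least two edges, take such a vertex as the root.} If there
is none, then every vertex receives exactly one edge, hence also emits
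exactly one, and the component is a cycle. Let $\delta(v)$ be the tree
distance from $v$ to its root. For $v$ not a root, let $t(v)$ be the
tree edge at $v$ on the way to the root.

To $z\in X_d$, based at $v$, we assign a \emph{pivot} $\mu(z)\in Y_d$
of the same depth, as follows.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $z$ is mixed, put $\mu(z)=\co{\lambda(v)z}{\lambda(v)}$.
\item If $z$ is a closed path and $v$ is not a root, let $t=t(v)$. Put
$\mu(z)=\co{zt}{t}$ if $t$ leaves $v$, and $\mu(z)=\co{tz}{t}$ if $t$
enters $v$.
\item Suppose that $z$ is a closed path of positive length and $v$ is
the root of a component that is not a cycle. If $v$ emits an edge $e$
other than the first edge of $z$, put $\mu(z)=\co{ze}{e}$. Otherwise
$v$ receives an edge $f$ other than the last edge of $z$; put
$\mu(z)=\co{fz}{f}$. In either case take the least such edge in a fixed
ordering of $E$.
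\end{enumerate}
The remaining words get no pivot and are called \emph{redundant}. They
are the roots themselves and the closed paths based at the root of a
component that is a cycle. Put
\[
 J_d=\{y\in Y_d:y\text{ is not a pivot}\}\quad(d\ge0),\qquad
 J_{-d}=\{y^*:y\in J_d\}\quad(d>0),
\]
and let $\cV\subseteq\cP_\circ$ be the span of all the $J_d$.

\begin{theorem}\label{fin:main}
For every $d\in\ZZ$, the classes of the derivations $D_y$, $y\in J_d$,
form a basis of $\HH^1_k(A)_d$. There are linear maps $\Pi:\cP\to\cV$
and $R:\cP\to\cQ$, given by the finite formulas \eqref{eq:series}
and~\eqref{eq:lift}, such that
\begin{equation}\label{eq:identities}
 \Pi|_\cV=1,\qquad \Pi\partial=0,\qquad 1-\Pi=\partial R.
\end{equation}
Their matrices are integral and independent of $k$. The natural map
$k\otimes_\ZZ\HH^1_\ZZ(L_\ZZ(\Gamma))\to\HH^1_k(A)$ is an isomorphism
of graded Lie algebras.
\end{theorem}

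\subsection{Triangularity and the normal form}\label{fin:proof}

Give a word $z\in X_d$ of depth $m$, based at $v$, the weight
\[
 w(z)=(m+1)|V|-\delta(v).
\]
This is a positive integer, and a word of smaller depth has smaller
weight.

\begin{lemma}[Triangularity]\label{fin:triangular}
The pivot $\mu(z)$ occurs in $\partial_\circ z$ with coefficient
$\varepsilon(z)=\pm1$. If it occurs in $\partial_\circ z'$ for another
$z'\in X_d$, then $w(z')>w(z)$.
\end{lemma}
\begin{proof}
No term of $\partial_\circ z'$ is deeper than $z'$, and words deeper
than $z$ have greater weight. So we need only consider words $z'$ of
the same depth as $z$, including $z$ itself. By \eqref{eq:relation}, a
coordinate $\co be$ has at most two occurrences in the relations of
words of its own depth:
\begin{itemize}
\item a negative one, if $b=ez'$ with $z'$ based at $r(e)$;
\item a positive one, if $b=z'e$ with $z'$ a closed path based at
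$s(e)$.
\end{itemize}
For $\mu(z)$, one of these comes from $z'=z$. In case (P1) there is no
other, since the depth is positive. In case (P3) there is no other,
since $ze$ does not begin with $e$, or $fz$ does not end with $f$. In
case (P2) the other occurrence, if present, comes from a word based at
the other end of $t(v)$. That vertex is nearer to the root, so the word
has greater weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fin:main}]
Fix $d\ge0$. By Lemma~\ref{fin:triangular}, distinct words have
distinct pivots, since otherwise each would outweigh the other. Define
an endomorphism $N$ of the span of $Y_d$ by
\[
 Ny=0\quad(y\in J_d),\qquad
 N\mu(z)=\mu(z)-\varepsilon(z)\,\partial_\circ z.
\]
By the lemma, $N\mu(z)$ involves only $J_d$ and pivots of words of
smaller weight. Hence $N^{w(z)+1}\mu(z)=0$, and $1-N$ is invertible
with inverse $\sum_{j\ge0}N^j$. Now $1-N$ fixes $J_d$ and sends
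$\mu(z)$ to $\pm\partial_\circ z$. Therefore
\begin{equation}\label{eq:basis}
 J_d\ \sqcup\ \{\partial_\circ z:z\in X_d\text{ not redundant}\}
 \quad\text{is a basis of }(\cP_\circ)_d.
\end{equation}

Let $z$ be redundant. Its component has exactly one closed path of
length $d$ at each vertex. Their sum commutes with every edge of
$\Gamma_\circ$, so it is killed by $\partial_\circ$. All its summands
other than $z$ have pivots. Thus the relations listed in
\eqref{eq:basis} span the degree-$d$ part of $\im\partial_\circ$.

For $p\in(\cP_\circ)_d$, expand the finite sum $\sum_jN^jp$ in the
basis $Y_d$ and define $\Pi_\circ,R_\circ$ by
\begin{equation}\label{eq:series}
 \sum_{j\ge0}N^jp=\sum_{y\in J_d}c_yy+\sum_zc_z\,\mu(z),\qquad
 \Pi_\circ p=\sum_{y\in J_d}c_yy,\qquad
 R_\circ p=\sum_z\varepsilon(z)c_z\,z.
\end{equation}
Applying $1-N$ gives $p=\Pi_\circ p+\partial_\circ R_\circ p$. By
\eqref{eq:basis}, $\Pi_\circ$ is the projection onto the span of $J_d$
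along $\im\partial_\circ$. The map $*$ reverses degrees and commutes
with $\partial_\circ$, so conjugating by $*$ defines $\Pi_\circ$ and
$R_\circ$, with the same properties, in negative degrees.

It remains to treat the vertices outside $V_\circ$. For $p\in\cP$, put
\begin{equation}\label{eq:lift}
 \Pi p=\Pi_\circ p_\circ,\qquad
 q=p-\Pi p-\partial R_\circ p_\circ,\qquad
 Rp=R_\circ p_\circ+\sum_{\alpha}\alpha q_{r(\alpha)}\alpha^*,
\end{equation}
where $\alpha$ runs over the paths ending in $V_\reg\setminus V_\circ$.
Such a path repeats no vertex, so the sum is finite. Since $q_\circ=0$,
the image of this sum under $\partial$ telescopes to $q$. This proves
$1-\Pi=\partial R$. The other two identities in \eqref{eq:identities}
follow from those for $\Pi_\circ$. Consequently $\ker\Pi=\im\partial$
and $\cP=\cV\oplus\im\partial$, which is the assertion about the basis.

The choices, the pivots and the integer coefficients above do not
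depend on $k$. So $\Pi$ and $R$ are defined over $\ZZ$, and extension
of scalars carries the basis of $\HH^1_\ZZ$ to that of $\HH^1_k$. It
also preserves degrees and commutators.
\end{proof}

This proves Theorem~\ref{main:nf}. An arbitrary derivation
$\ad_H+D_p$ equals $\ad_{H+Rp}+D_{\Pi p}$, and the bracket on
$\cV\simeq\HH^1_k(A)$ is $\Pi\{p,q\}$.

\begin{remark}[Other choices of pivots]\label{fin:other}
The same proof gives every basis in \cite[Theorem~8.1]{L26}, although
we do not need this below. Under
$\co{\alpha\beta^*}{e}\mapsto(\alpha,e\beta)$, the elements of positive
depth in $J_d$ are exactly the mixed pairs used there. For depth zero,
\cite{L26} forms a graph $G_d$ whose vertices are the closed paths of
length $d$ and one extra vertex $\infty$. Each coordinate
$\co\alpha e\in Y_d$ of depth zero is an edge joining $c$ to $c'$,
where $\alpha=ce$ and $\alpha=ec'$; a missing endpoint is replaced by
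$\infty$. The basis of \cite{L26} omits the edges of an arbitrary
maximal forest of $G_d$.

Root that forest, at $\infty$ in the tree containing $\infty$. In place
of (P2) and (P3), let the pivot of a closed path that is not a root be
its forest edge towards the root. In the weight, replace $|V|$ by the
number of vertices of $G_d$, and $\delta$ by the forest distance to the
root, with $\delta=0$ on mixed words. Lemma~\ref{fin:triangular} holds
by the argument for (P1) and (P2). A root other than $\infty$ is
redundant, because the relations of the closed paths in its component
sum to zero. The rest of the proof is unchanged.
\end{remark}

\section{Degree zero, periodicity and growth}\label{gk}

Here $k$ is a field and $\Gamma$ is finite and nonempty. By
Theorem~\ref{fin:main}, $\dim_k\g_d=\dim_k\g_{-d}=|J_d|$. Let $F$ be
the span of the vertices, edges and ghost edges, so that
\[
 \GK A=\limsup_{n\to\infty}\frac{\log\dim_kF^n}{\log n}.
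\]
The space $F^n$ is spanned by the words $\alpha\beta^*$ with
$|\alpha|+|\beta|\le n$. Condition~(iv) always refers to
Theorem~\ref{main:growth}.

\subsection{A path between two cycles}

\begin{lemma}\label{gk:fails}
If condition~\textup{(iv)} fails, then $\dim_k\g_0=\aleph_0$ and
$\GK A\ge3$.
\end{lemma}
\begin{proof}
There are cycles $C,C'$, possibly equal, and a path $\gamma$ of
positive length from $C$ to $C'$ whose first edge is not on $C$ and
whose last edge is not on $C'$. Indeed, if some cycle $C$ meets a
different cycle, follow the latter from a common vertex. Let $\gamma$
run from the first edge not on $C$ to the next return to $C$, and take
$C'=C$. If all cycles are disjoint, take a shortest path joining two of
them.

Write $\gamma=e\gamma'$ with $e$ an edge. Let $c,c'$ be closed paths of
the same positive length that wind round $C,C'$ and are based at
$s(\gamma),r(\gamma)$. The paths $\gamma$ and $c'$ have different last
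edges, so
\[
 \co{c^n\gamma\,(\gamma'c'^n)^*}{e}\qquad(n\ge1)
\]
are distinct elements of $Y_0$ of positive depth. As $c$ does not begin
with $e$, none has the form (P1). So $J_0$ is infinite, and it is
countable because $\Gamma$ is finite.

For the same two reasons, the words
$c^i\gamma c'^j(c^l\gamma)^*$ with $1\le i,j,l\le n$ are normal and
pairwise distinct. They lie in $F^{Kn}$ for a constant $K$. Hence
$\dim_kF^{Kn}\ge n^3$.
\end{proof}

\subsection{Bounded depth and periodicity}

\begin{proposition}\label{gk:holds}
If condition~\textup{(iv)} holds, then $\GK A\le2$, every $J_d$ is
finite, and $|J_{d+\omega}|=|J_d|$ for $d\ge\max(1,\nu)$.
\end{proposition}
\begin{proof}
We first note that \emph{a path between cyclic vertices runs along one
cycle}. By (iv), its ends lie on the same cycle $C$. Each of its edges
therefore lies on a closed path, hence on a cycle. That cycle is
reachable from $C$, so it equals $C$.

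A path that meets a cycle is thus determined by its length, its segment
up to the first cyclic vertex, and its segment from the last one. These
segments, and the paths meeting no cycle, have at most $|V|$ edges. So
the number of paths of any given length is bounded by a constant, and
$\dim_kF^n=O(n^2)$.

The source of an edge of $\Gamma_\circ$ is reachable from a cycle.
Hence the only edge of $\Gamma_\circ$ entering a cyclic vertex $v$ is
the edge of its cycle, and this edge is $\lambda(v)$. It follows that
\begin{equation}\label{eq:shape}
 \text{a path in $\Gamma_\circ$ is a run along a cycle followed by at
 most $\nu$ other edges,}
\end{equation}
where the run may be empty. Indeed, once an edge not on a cycle is
used, it and all later edges have distinct noncyclic ranges.

Let $y=\co{\alpha\beta^*}{e}\in Y_d$ with $|\beta|\ge\max(1,\nu)$. Both
$\alpha$ and $e\beta$ are longer than $\nu$, so both begin with the
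cycle edge at $s(e)$. Thus $\alpha=e\alpha'$ and $e=\lambda(r(e))$,
which means that $y$ is the pivot of the mixed word $\alpha'\beta^*$.
The depth is therefore bounded on $J_d$, and $J_d$ is finite.

Now let $d\ge\max(1,\nu)$. For $\co{\alpha\beta^*}{e}\in Y_d$, the path
$\alpha$ is longer than $\nu$, so it begins along a cycle. Let $c$ be
the closed path of length $\omega$ at $s(\alpha)$. By
\eqref{eq:shape},
\[
 \co{\alpha\beta^*}{e}\longmapsto\co{c\alpha\beta^*}{e}
\]
is a depth-preserving bijection $Y_d\to Y_{d+\omega}$: it changes
neither the first nor the last edge of $\alpha$, and its inverse
deletes the first $\omega$ edges. In positive depth, being a pivot
means that $\alpha$ begins with $e=\lambda(r(e))$, so pivots correspond
to pivots. In depth zero it suffices to compare their numbers. A cycle
$C$ whose length $|C|$ divides $d$ carries $|C|$ closed paths of length
$d$, and there are no others. Exactly one of them is redundant if $C$
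is a whole component of $\Gamma_\circ$, and none is otherwise. The
number of pivots of depth zero thus depends only on $d$ modulo
$\omega$. Hence $|J_{d+\omega}|=|J_d|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:growth}]
Under (iv), Proposition~\ref{gk:holds} gives (v) and the periodicity.
It also gives (iii), since the dimensions are finite, eventually
periodic, and symmetric in $d$. Clearly (iii) implies (ii), and (ii)
implies (i). If (iv) fails, Lemma~\ref{gk:fails} shows that
$\dim_k\g_0=\aleph_0$ and that (v) fails.
\end{proof}

\section{Two finite examples}\label{ex}

These examples recover computations in \cite[Section~12]{L26}.

\subsection{The Toeplitz graph}

Let $x$ be a loop at $u$ and $b:u\to v$ an edge to a sink. The tree is
$\{b\}$ and the root is $u$. Every coordinate of positive depth is a
pivot. The coordinates of depth zero in $Y_d$ are $\co{x^{d+1}}{x}$ and
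$\co{x^db}{b}$. The second is the pivot of $v$ when $d=0$, by (P2), and
of $x^d$ when $d>0$, by (P3). Thus $J_d=\{\co{x^{d+1}}{x}\}$ for
$d\ge0$, and each homogeneous component of $\HH^1_k(A)$ is free of rank
one.

\subsection{Adding a second loop}

Add a loop $y$ at $v$, keeping the same tree and root. For $d>0$, the
pivots of $x^d$ and $y^d$ are $\co{x^db}{b}$ and $\co{by^d}{b}$. The
elements of depth zero in $J_d$ are therefore
\[
 \co{x^{d+1}}{x},\qquad\co{y^{d+1}}{y},\qquad
 \co{x^iby^{d-i}}{b}\quad(0<i<d).
\]
Condition (iv) now fails, and Lemma~\ref{gk:fails} exhibits the
infinite family $\co{x^nb(y^n)^*}{b}$, $n\ge1$, in $J_0$.

\section*{Acknowledgement of AI assistance}
The proofs and the text of this paper were produced by an AI system.

\end{document}
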